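\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ql}{\ensuremath{\lambda^Q}}
\newcommand{\bit}{\mathtt{bit}}
\newcommand{\qbit}{\mathtt{qbit}}
\newcommand{\reg}{\mathtt{reg}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\pv}[2]{\langle #1,#2\rangle}
\newcommand{\letv}[2]{\mathtt{let}\ #1=#2\ \mathtt{in}\ }
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

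\title{Compiling Every Linear Quantum $\lambda$-Term\\ with Quadratic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compiler of Chardonnet, Dal Lago, Hoshino and Pistone turns linear quantum
$\lambda$-terms into circuits. Its output has linear size when conditionals
create no cyclic dependencies, and can be exponential otherwise. We show that
every term of size $n$ and first-order type has an exactly equivalent
Clifford+T circuit of size $O(n^2\log n)$. It also has one of size
$O((\kappa+1)N)$, where $N$ is the size of the term with its types and
$\kappa=O(N)$ measures its cyclic dependencies. Both bounds extend to
black-box operators on registers, and for registers of logarithmic width both
are optimal up to a constant factor. The lower bound proves a conjecture of
Facchini and Perdrix on applying unknown unitaries in a given order. We also
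show that this conjecture fails when restricted to single-qubit unitaries.
For Clifford+T alone optimality remains open, but a smaller exponent would give
subquadratic quantum circuits for random-access machines.
\end{abstract}

\noindent\textbf{Keywords:} quantum $\lambda$-calculus, circuit size, geometry
of interaction, causal order.

\section{Introduction}

Quantum $\lambda$-calculi describe a classical computer which drives a quantum
device, and which may choose its next instruction after reading a
measurement~\cite{SV}. A circuit has no such freedom, because its gates are
listed before any of them is run. The difference is harmless for first-order
conditionals, which can be replaced by controlled swaps. It matters when a
conditional returns a \emph{function}, since a measurement may then decide the
order in which other parts of the program are executed.

Chardonnet, Dal Lago, Hoshino and Pistone~\cite{CDHP} gave a total and sound
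compiler from a linear quantum $\lambda$-calculus, \ql, to circuits. It is a
token machine with two rules for conditionals. The \emph{synchronous} rule
yields circuits of linear size, and suffices precisely when a dependency graph
is acyclic. Otherwise an \emph{asynchronous} rule duplicates the remaining
computation, and the circuit can be exponentially large. This leaves a
quantitative question: how much do cyclic dependencies really cost?

\paragraph{Contributions}
We show that the cost is at most quadratic. Let $n$ be the size of a term and
$N$ its size when every subterm is annotated with its type. Let $\kappa$ be the
number of nodes that must be removed from a strongly connected component of its
data-flow graph to break all cycles. We allow the calculus to contain registers
of $w$ qubits and \emph{opaque} operators, which the compiler must treat as
black boxes. The calculus \ql{} itself is the case with $w=1$ and no opaque
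operators. Every term of first-order type has an exactly equivalent circuit of
size
\begin{equation}\label{eq:main}
  O\bigl(\min\{(\kappa+1)\,Nw,\ \ n^2(w+\log n)\}\bigr)
\end{equation}
(Theorems~\ref{thm:net} and~\ref{thm:untyped}). The first bound is linear for
the terms that~\cite{CDHP} compiles synchronously, for which $\kappa=0$, and is
always $O(N^2w)$. The second is polynomial even when the types are
exponentially larger than the term.

With opaque operators on registers of logarithmic width, both bounds are
optimal up to a constant factor, the first one throughout the range of $\kappa$
(Theorem~\ref{thm:lower}). If the set of operators is fixed, the optimal size
for wide registers drops by exactly a logarithmic factor, to
$\Theta(n^2w/\log n)$ (Theorem~\ref{thm:fixed}).

Our lower bound also settles the \emph{unitary permutation problem}, that of
applying $k$ unknown unitaries in an order given as input. Facchini and
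Perdrix~\cite{FP} conjectured that nearly $k^2$ calls are needed, and Mothe and
Bavaresco~\cite{MB} recently made the corresponding conjecture for classical
control of computational order. We prove this for unitaries on $4\log_2k+5$ or
more qubits (Corollary~\ref{cor:FP}). Some assumption on the width is
necessary: for single-qubit unitaries, $O(k^{3/2})$ calls suffice
(Proposition~\ref{prop:qubit}).

We do \emph{not} prove a superlinear lower bound for Clifford+T without opaque
operators. For that case we show that lowering the exponent $2$ would improve
on the quadratic simulation of random-access machines by circuits
(Proposition~\ref{prop:ram}).

\paragraph{Outline}
Section~\ref{sec:view} presents the ideas informally. Sections~\ref{sec:calc}
and~\ref{sec:circ} fix the source and target languages. The two compilers are
in Sections~\ref{sec:net} and~\ref{sec:untyped}, and the matching lower bound
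is in Section~\ref{sec:lower}. Section~\ref{sec:fixed} treats fixed sets of
operators. We end with related work and open problems. Three longer proofs are
given in the Appendix.

\section{A First Look at the Problem}\label{sec:view}

The basic obstacle identified in~\cite{CDHP} is the term $R\,U\,W$, where $U$
and $W$ are gates and
\[
 R=\ite{b}{(\lambda f,g,x.\,f(g\,x))}{(\lambda f,g,x.\,g(f\,x))}.
\]
Each gate may need the output of the other, so the synchronous rule is stuck.
If $m$ copies of this term are composed, the asynchronous rule is applied to
each of them, and the result has $2^m$ branches.

Yet one copy only needs the gate sequence $U,W,U$, with controlled swaps
sending the data through the right two gates. Thus $m$ copies need $O(m)$
gates. The reason is that a cycle of the data-flow graph is never followed in
full by a single run. Our first compiler exploits this in general. It stores
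the tokens in the circuit, and visits the nodes of the graph repeatedly in a
fixed order, firing those which are ready. A run passes through each node at
most once, and this bounds the number of sweeps.

The data-flow graph has a wire for every atom of a type, and can be much larger
than the term. Our second compiler therefore moves pointers instead of tokens.
By linearity each subterm is evaluated at most once, so there are $O(n)$ steps,
each acting on $O(n)$ statically allocated cells.

For the lower bound, we show that a circuit must contain every order in which
the term may apply its operators as a subsequence of its own calls. We then
need a term of size $O(k)$ whose orders have no common supersequence of length
$o(k^2)$. It cannot realize all $k!$ orders, since it has only $O(k)$
conditionals. A hierarchy of expanders realizes enough of them.

\section{The \texorpdfstring{$\lambda^Q$}{Lambda-Q}-Calculus}\label{sec:calc}

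\paragraph{Syntax}
We use the calculus of~\cite{CDHP}, whose terms are
\begin{align*}
 M,P,Q::={}& x\mid\lambda x.M\mid M\,P\mid *\mid\letv{*}{M}P\mid\pv MP\\
 &\mid\letv{\pv xy}{M}P\mid\ite MPQ\mid c.
\end{align*}
We write $\letv xMP$ for $(\lambda x.P)M$. The operators $c$ are
$\mathtt{zero},\mathtt{one}:1\multimap\bit$,
$\mathtt{discard}:\bit\multimap1$, $\mathtt{new}:\bit\multimap\qbit$,
$\mathtt{meas}:\qbit\multimap\bit$, and the gates $H,S,T,\mathrm{CNOT}$.

To state lower bounds, we add a base type $\reg$ of registers of $w\ge1$
qubits. We also add \emph{opaque operators}, each with at most two inputs and
two outputs of base type. An \emph{interpretation} assigns a channel to each of
them. Opaque operators play the role of the holes in~\cite[Appendix~B]{CDHP}.

\paragraph{Type System}
Types are built with $\otimes$ and $\multimap$ from the \emph{atoms}, which are
$1$ and the base types $\bit,\qbit,\reg$. The rules are the usual linear ones,
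without weakening or contraction. Premises have disjoint contexts, except for
the two branches of a conditional:
\[
 \frac{\Delta\vdash M:\bit\qquad\Gamma\vdash P:A\qquad\Gamma\vdash Q:A}
      {\Delta,\Gamma\vdash\ite MPQ:A}.
\]
As in the soundness theorem of~\cite{CDHP}, we compile \emph{Boolean typings}
$\pi:\Gamma\vdash M:A$, in which $\Gamma$ assigns base types and $A$ contains
no $\multimap$. Subterms may have arbitrary types.

\begin{definition}[Sizes]
The size $n$ of $M$ is the number of nodes of its syntax tree. The \emph{typed
size} $N$ of $\pi$ is the sum, over these nodes, of the number of atoms in
their types.
\end{definition}

Thus $N$ is at most the number of atoms written in $\pi$, which is the number
of positions available to the token machine of~\cite{CDHP}.

\paragraph{Operational Semantics}
Evaluation is call-by-value, from left to right, and does not enter
abstractions or the branches of an unresolved conditional. Quantum data are
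variables pointing into an external state, on which operators act. Evaluation
splits into paths according to the bits that operators return. The channel
$\sem M$ from $\Gamma$ to $A$ is the sum, over all paths, of the returned bits
and the final quantum state, weighted by the probability of the path.

\section{Quantum Circuits}\label{sec:circ}

A \emph{circuit} is a sequence of operators applied to named wires, with no
conditionals (a \emph{plain} circuit in~\cite{CDHP}). It may act on individual
qubits of a register. An occurrence of an opaque operator is a \emph{call}. The
\emph{size} of a gate is the number of bits and qubits it acts on, and the size
of a circuit is the sum of the sizes of its gates. For \ql{} this is the number
of gates, up to a constant factor. A circuit is \emph{equivalent} to $M$ if it
denotes $\sem M$ under every interpretation.

A \emph{cell} is a group of wires, and it is \emph{blank} if they all hold $0$.
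The last item below is the device used in~\cite[Section~4]{CDHP} to remove
first-order conditionals.

\begin{lemma}\label{lem:gadgets}
There are circuits for the following tasks.
\begin{enumerate}
\item Negation, conjunction and copying of bits, in size $O(1)$.
\item Exchanging two cells of $s$ wires when a control bit is $1$, in size $O(s)$.
\item Moving the contents of given cells through an operator $c$ into given
blank cells when a control bit is $1$, and doing nothing otherwise, in size
$O(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Toffoli and Fredkin gates have exact Clifford+T circuits~\cite{NC}, and
$\mathtt{new}$ and $\mathtt{meas}$ convert between bits and basis states. This
gives (1) and (2). For (3), exchange the inputs with fresh blank wires under
the control bit, and apply $c$ to the fresh wires. Exchange its results with
the output cells under the same bit, then measure and discard the auxiliary
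wires. If the bit is $0$, then $c$ acts only on discarded wires. This has no
effect, because $c$ preserves the trace.
\end{proof}

\section{The Token Machine as a Circuit}\label{sec:net}

\subsection{Nets}

A \emph{port} of a judgment is an occurrence of an atom in it. It is an input
if it is negative and an output if it is positive. Polarity is reversed in the
context and to the left of $\multimap$.

\begin{definition}[Net]
The \emph{net} of a derivation is a directed graph with a dangling wire for
each port of its conclusion. It is defined by induction.
\begin{itemize}
\item An axiom $x:A\vdash x:A$ has a wire for each atom of $A$, from its
negative copy to its positive copy.
\item Abstraction and pairing regroup ports. Application and pair elimination
join the matching ports of their premises.
\item An operator is a node, with a wire for each atom of its type. The term
$*$ is a \emph{source} node with one output. The term $\letv*MP$ adds a
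\emph{sink} node on the output of $M$.
\item A conditional adds a \emph{test} node on the output of its guard. Each
pair of matching inputs of the two branches is fed by a \emph{splitter}, and
each pair of matching outputs feeds a \emph{merger}. Splitters and mergers are
called \emph{switches}. A \emph{control edge} goes from the test to each of
these switches. One also goes to each source in the two branches which does not
lie in a branch of an inner conditional.
\end{itemize}
\end{definition}

The net has $O(N)$ nodes and wires. Only the switches need an argument. Those
on the result type of a conditional are charged to that type. Those on a shared
variable $x$ are charged to the leftmost occurrence of $x$ in the else-branch.
No occurrence is charged by two nested conditionals, since the then-branch of
the inner one contains an occurrence further to the left.

\begin{definition}[Feedback Number]
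The \emph{feedback number} $\kappa$ of $\pi$ is the least integer such that
every strongly connected component $S$ of the net contains a set $F_S$ of at
most $\kappa$ nodes meeting all cycles of $S$. Control edges count as edges.
\end{definition}

\subsection{Slices}

Let $g$ assign a Boolean value to every conditional of $M$. A node, wire or
conditional is \emph{live} if it does not lie in a branch rejected by $g$. The
restriction of $g$ to the live conditionals is a \emph{slice}. Let $G_g$ be the
graph of live nodes, live wires and control edges between live nodes. Let $K_g$
be obtained from $G_g$ by replacing switches with plain wires and dropping
control edges. In $K_g$, a test with value $b$ denotes the trace-nonincreasing
map which keeps the component where its input is $b$, and discards that input.

\begin{lemma}[Slicing]\label{lem:slice}
For a Boolean typing, every $G_g$ is acyclic, and $\sem M=\sum_g\sem{K_g}$,
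where $g$ ranges over slices.
\end{lemma}

The proof is in Appendix~\ref{app:slice}.

\subsection{Soundness}

\begin{theorem}\label{thm:net}
Every Boolean typing has an equivalent circuit of size $O((\kappa+1)Nw)$. More
precisely, given any sets $F_S$ meeting all cycles of the components $S$, a
circuit of size $O\bigl(Nw+w\sum_S|F_S|\,|S|\bigr)$ can be built in polynomial
time. In particular, $F_S=S$ gives size $O(N^2w)$.
\end{theorem}
\begin{proof}
Give each wire of the net a cell and a flag. Give each node a bit recording
whether it has fired, and each test a bit recording its outcome. Initially the
input wires hold the inputs and have their flags raised, and everything else is
blank. A node which has not fired is \emph{ready} in the following cases.
\begin{itemize}
\item An operator, sink or test is ready when the flags of all its inputs are
raised.
\item A splitter is ready when its test has fired and the flag of its input is
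raised. It will use the output selected by the test.
\item A merger is ready when its test has fired and the flag of the selected
input is raised.
\item A source is ready when it has no control edge, or when its test has fired
and selected its branch.
\end{itemize}
To \emph{visit} a node is to fire it if it is ready. Firing consumes its
inputs, performs its action, and raises the flags of the outputs it uses. By
Lemma~\ref{lem:gadgets}, a visit is a circuit of size $O(w)$.

A \emph{sweep} of $S$ visits $S\setminus F_S$ in topological order, and then
$F_S$. Our circuit treats the components in topological order, and sweeps each
$S$ exactly $|F_S|+1$ times. It then returns the output cells and discards the
rest. It has the stated size.

Expand its denotation as a sum over the outcomes of the tests that fire. A test
fires at most once, so the outcomes in a summand agree with some assignment
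$g$. Once $g$ is fixed, all flags and recording bits evolve deterministically.
We show that the nodes that fire are exactly the live ones.

Suppose that $v$ is the first non-live node to fire. It lies in the rejected
branch of a live conditional. It must have been made ready by a node of that
branch, or by the test or a splitter of that conditional. The former has not
fired, and the latter select the other branch. So there is no such $v$.

A live node is ready exactly when its predecessors in $G_g$ have fired and it
has not. For a live $v\in S$, consider the paths of $G_g$ inside $S$ which end
at $v$. Let $r(v)$ be the largest number of nodes of $F_S\setminus\{v\}$ on
such a path. Since $G_g$ is acyclic, $r(v)\le|F_S|$. We claim that $v$ fires by
sweep $r(v)+1$ of $S$, and argue by induction along $G_g$. Let $u$ be a
predecessor of $v$. If $u\notin S$, it fired in an earlier component. If
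$u\in F_S$, then $r(u)<r(v)$, so it fired in an earlier sweep. Otherwise
$r(u)\le r(v)$, and $u$ comes before $v$ in each sweep. This proves the claim.

The summands therefore correspond bijectively to slices. The one for $g$
applies the nodes of $K_g$ in a topological order, so it equals $\sem{K_g}$.
Lemma~\ref{lem:slice} concludes the proof.
\end{proof}

\begin{rem}
If the synchronous rule of~\cite{CDHP} meets no deadlock, then $\kappa=0$.
Indeed, list the nodes in the order in which that machine crosses them, a
conditional contributing its test, its splitters, its two branches and its
mergers. This is a topological order of the net. For the $m$ composed copies in
Section~\ref{sec:view}, each component lies within one copy, so $\kappa=O(1)$.
Theorem~\ref{thm:net} then replaces $2^m$ branches by $O(m)$ gates.
\end{rem}

\section{Compiling without Types}\label{sec:untyped}

The typed size can be exponential in $n$, as it is for
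$(\lambda x.x)(\lambda x.x)\cdots(\lambda x.x)\,y$. We now give a compiler
whose cost does not depend on the types of subterms.

\subsection{The Machine}

Rename the variables of $M$ apart, and let $p,q,r$ range over the nodes of its
syntax tree. The machine has an accumulator $\acc$, a cell $E_x$ for each
variable, and cells $L_p,R_p$ for each node. A cell holds a \emph{word}, with
room for the address of a node, a bit, and $w$ qubits.

A value of base type is stored in the word itself, and $*$ is the blank word. A
function is the address of an abstraction or operator. A pair is an address
$p$, its components being in $L_p$ and $R_p$. Moving a word leaves its old cell
blank.

The control states are $\dn p$ (evaluate $p$) and $\up p$ (the value of $p$ is
in $\acc$). The machine starts in $\dn\mathrm{root}$, with each input $x$ in
$E_x$, and halts in $\up\mathrm{root}$.

In state $\dn p$, if $p$ is a variable $x$, it moves $E_x$ to $\acc$ and goes
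to $\up p$. If $p$ is $*$, an abstraction or an operator, it writes the
corresponding word in $\acc$ and goes to $\up p$. Otherwise it enters the first
child of $p$. In state $\up q$, where $q$ has parent $p$, it acts as follows.
\begin{enumerate}
\item If $q$ is the first child of a pair or application, it moves $\acc$ to
$L_p$ and enters the second child.
\item If $q$ is the second child of a pair, it moves $\acc$ to $R_p$, writes
$p$ in $\acc$, and goes to $\up p$.
\item If $q$ is the argument of an application, it removes the address $r$ from
$L_p$. If $r$ is $\lambda x.B$, it moves $\acc$ to $E_x$, writes the return
address $p$ in $R_r$, and enters $B$. If $r$ is an operator, it applies it to
the value in $\acc$, leaves the result in $\acc$, and goes to $\up p$. A
resulting pair is stored in $L_p,R_p$.
\item If $q$ is the body of an abstraction, it goes to $\up p'$, where $p'$ is
the address in $R_p$.
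\item If $q$ is the first child of a $\mathtt{let}$ or a conditional, it
consumes $\acc$ and enters the body or the selected branch. For
$\mathtt{let}\ \pv xy$ with $r$ in $\acc$, it first moves $L_r,R_r$ to
$E_x,E_y$.
\item If $q$ is the body of a $\mathtt{let}$ or a branch, it goes to $\up p$.
\end{enumerate}

\begin{lemma}\label{lem:machine}
The machine halts within $2n$ steps and implements call-by-value evaluation.
\end{lemma}
\begin{proof}
It is the standard environment machine for call-by-value~\cite{FF}, with three
changes. All environments are merged into the table $E$, stack frames and pairs
are stored at the nodes that create them, and reading a cell empties it.
Consider a run for as long as it agrees with the standard machine. Note that
words representing values are never copied.

No control state can be the first to repeat. Entering the body of an
abstraction $r$ consumes the word $r$, which is written only in state $\dn r$.
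Every other state $\dn q$ has at most one possible predecessor. The same holds
for $\up p$, unless $p$ is a conditional or an application. A conditional
returns from the one branch it entered. An application returns from its one
operator step, or from the one abstraction it called.

Consequently no binding, frame or pair is overwritten before it is read. Nor is
any read twice. By linearity, two occurrences of a variable lie in opposite
branches of a conditional, so at most one of them is entered. The components of
a pair are read when its unique word is consumed, and a frame is read when it
is popped. Every read thus finds what the standard machine would find, and the
two machines never disagree. There are $2n$ control states, which bounds the
length of the run.
\end{proof}

\subsection{The Circuit}

\begin{theorem}\label{thm:untyped}
Every Boolean typing $\Gamma\vdash M:A$ has an equivalent circuit of size
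$O(n^2(w+\log n))$. It can be built from $\Gamma$, $M$ and $A$ in time
polynomial in $n$ and $w$.
\end{theorem}
\begin{proof}
The machine has $O(n)$ cells of $O(w+\log n)$ wires each. A step makes $O(1)$
lookups in fixed tables describing the syntax tree, and a lookup costs
$O(n\log n)$. It also makes $O(1)$ exchanges between a work cell and a cell
given by its address. For such an exchange, compare the address with that of
each cell in turn, and swap under the result. This costs $O(n(w+\log n))$.
Finally, a step applies at most one operator. We include one controlled copy of
each operator of $M$, at cost $O(nw)$. Control bits enable the parts needed by
the current transition, and disable all of them once the machine has halted.

Compose $2n$ copies of this circuit. By Lemma~\ref{lem:machine}, $\acc$ then
represents the result. Its pairs are stored at distinct nodes, so $A$ has at
most $n+1$ atoms. Following the shape of $A$, we move the result to the output
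wires with $O(n)$ further exchanges, and discard everything else.
\end{proof}

Together, Theorems~\ref{thm:net} and~\ref{thm:untyped} give~\eqref{eq:main}.

\section{On Optimality}\label{sec:lower}

In this section the opaque operators are $U_1,\dots,U_k:\reg\multimap\reg$, and
$d=2^w$. The \emph{call word} of a circuit lists the indices of its calls in
order. The other gates of a circuit may be arbitrary channels, as long as they
do not depend on the interpretation.

\subsection{The Order of Calls}

Let $x_0=0$, and let $x_1,\dots,x_k$ be independent and uniform in
$\{0,\dots,d-1\}$. Interpret $U_i$ as the unitary which exchanges
$\ket{x_{i-1}}$ and $\ket{x_i}$ and fixes the other basis vectors. Then
$U_k\cdots U_1\ket0=\ket{x_k}$.

\begin{lemma}\label{lem:order}
Suppose that a circuit makes $L$ calls, and that $1,2,\dots,k$ is not a
subsequence of its call word. On any fixed input, measuring its output register
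gives $x_k$ with probability at most $(3L+1)^2/d$.
\end{lemma}
\begin{proof}
We use the hybrid method of~\cite{BBBV}. Dilate the other gates to isometries,
and number the calls from $1$ to $L$. Put $t_0=0$, and let $t_i$ be the first
call to $U_i$ after $t_{i-1}$, or $\infty$ if there is none. By assumption
$t_k=\infty$. A call to $U_i$ at time $t$ is \emph{early} if $t<t_i$. In that
case $i\ge2$ and $t<t_{i-1}$, by the choice of $t_i$.

Delete all early calls. Let $\varphi_t$ be the state of the modified circuit
just before time $t$, and $\varphi$ its final state. Consider an early call to
$U_i$ at time $t$. A call to $U_j$ which is kept and precedes it has
$t_j<t<t_{i-1}$, so $j\le i-2$. Hence $\varphi_t$ is independent of $x_{i-1}$
and $x_i$. Let $\Pi$ project the called register onto the span of
$\ket{x_{i-1}}$ and $\ket{x_i}$. Then
\[
 \mathbb E\|(U_i-I)\varphi_t\|^2\le4\,\mathbb E\|\Pi\varphi_t\|^2\le 8/d .
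\]
Let $\psi$ be the final state of the original circuit. Telescoping gives
$\|\psi-\varphi\|\le\sum_t\|(U_i-I)\varphi_t\|$, summed over early calls. Thus
$(\mathbb E\|\psi-\varphi\|^2)^{1/2}\le3L/\sqrt d$.

Every call to $U_k$ is early, so $\varphi$ is independent of $x_k$, and yields
$x_k$ with probability $1/d$. By the triangle inequality for the
root-mean-square norm, $\psi$ yields $x_k$ with probability at most
$(1/\sqrt d+3L/\sqrt d)^2$.
\end{proof}

\begin{corollary}\label{cor:FP}
Let $w\ge4\log_2k+5$, and let $\Sigma$ be a set of permutations of
$\{1,\dots,k\}$. Consider circuits which, on input $\sigma\in\Sigma$, apply
$U_{\sigma(k)}\cdots U_{\sigma(1)}$ for all unitaries $U_i$. The least number
of calls of such a circuit is the length of a shortest common supersequence of
$\Sigma$. This also holds if an error of $1/3$ in trace distance is allowed.
When $\Sigma$ contains all permutations, the number is at least
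$k^2-O(k^{7/4+\varepsilon})$ for every $\varepsilon>0$.
\end{corollary}
\begin{proof}
Given a supersequence, controlled swaps send the data through the right calls,
as in~\cite{FP}. A shortest one has length at most $k^2$. If a circuit makes
fewer calls than that length, its call word misses some $\sigma\in\Sigma$. On
this input, Lemma~\ref{lem:order} bounds its success probability by
$9k^4/d<1/2$. The last statement is the theorem of Kleitman and
Kwiatkowski~\cite{KK}: a word containing all permutations as subsequences has
length at least $k^2-C_\varepsilon k^{7/4+\varepsilon}$.
\end{proof}

\subsection{A Hard Family of Terms}

We start from a standard expander, obtained by Pinsker's argument~\cite{Pin}.

\begin{lemma}\label{lem:expander}
For $r\ge1$ and $m=2^{16}r$, there is a bipartite multigraph with $m$ vertices
on each side and left degree $8$, in which every set of $s\le r$ left vertices
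has at least $6s$ neighbours.
\end{lemma}
\begin{proof}
Choose the right endpoints independently and uniformly. If a set of size $s$
has fewer than $6s$ neighbours, then $2s$ of its $8s$ edges repeat an earlier
endpoint. The probability that this happens for some set of size $s$ is at most
\[
 \binom ms\binom{8s}{2s}\Bigl(\frac{8s}m\Bigr)^{2s}
 \le\Bigl(\frac{1024e^3s}{m}\Bigr)^s\le3^{-s}.
\]
These probabilities sum to less than $1$.
\end{proof}

Fix $H\ge1$, and put $p=2^H$, $k=2^{16}p$ and $r_j=p/2^j$. For $0\le j\le H$,
let $V_j$ be a set of $2^{16}r_j$ vertices, with $V_0=\{1,\dots,k\}$. Each
vertex of $V_{j+1}$ has a first and a second \emph{slot}, so there are $|V_j|$
slots at that level. Connect these slots to $V_j$ by the graph of
Lemma~\ref{lem:expander} with $r=r_j$.

\begin{definition}[The Term $M_k$]
The inputs of $M_k$ are $z:\reg$ and a bit $b_e$ for each edge $e$. The term
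keeps a variable $f_v:\reg\multimap\reg$ for each vertex $v$, starting with
$f_v=U_v$ on $V_0$. It processes the vertices $u$ of $V_1,\dots,V_H$ in this
order. For each slot of $u$ it starts with $g=\lambda y.y$. Then, for each edge
$e$ from that slot to a vertex $v$, it executes
\[
 \letv{\pv g{f_v}}{\bigl(\ite{b_e}{\pv{f_v}g}{\pv g{f_v}}\bigr)}\cdots
\]
If $g_1,g_2$ are the results for the two slots, it sets
$f_u=\lambda y.\,g_2(g_1\,y)$. At the end it applies all the variables $f_v$ to
$z$, one after another, in a fixed order.
\end{definition}

The term is linear, and all its subterms have types of bounded size. There are
$O(k)$ edges, so $n,N=\Theta(k)$. For each choice of the bits, $M_k$ applies
every $U_i$ exactly once, in an order which depends only on the bits.

\begin{lemma}\label{lem:hard}
No word of length at most $p^2$ contains all the orders of $M_k$ as
subsequences.
\end{lemma}
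\begin{proof}
Cut the word into $p$ consecutive blocks of length at most $p$. Let
$B_{0,i}\subseteq V_0$ be the set of letters in block $i$. We find an order
with consecutive letters $a_1,\dots,a_p$ such that $a_i\notin B_{0,i}$. This
suffices. In any embedding of that order, induction on $i$ shows that $a_i$
lies after block $i$, which is impossible for $i=p$.

Say that a slot is \emph{blocked} by $B\subseteq V_j$ if at least $6$ of its
$8$ edges end in $B$. Any $s\le r_j$ blocked slots have at least $6s-2s=4s$
neighbours in $B$. Hence a set $B$ with $|B|\le r_j$ blocks at most $r_j/4$
slots. For $1\le i\le r_{j+1}$, let $B_{j+1,i}$ consist of the vertices of
$V_{j+1}$ whose first slot is blocked by $B_{j,2i-1}$ or whose second slot is
blocked by $B_{j,2i}$. By induction, $|B_{j,i}|\le r_j$ for all $j$ and $i$.

We now choose, for $j=H,\dots,0$, distinct vertices
$v_{j,i}\in V_j\setminus B_{j,i}$ for $1\le i\le r_j$. At the top this is
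possible because $|B_{H,1}|\le1<|V_H|$. Suppose that level $j+1$ is chosen.
Number the slots of $v_{j+1,i}$ as $2i-1$ and $2i$. Slot $i'$ has at most $5$
edges ending in $B_{j,i'}$, and we delete them. Any $s$ of these $r_j$ slots
still have at least $6s-5s=s$ neighbours. By Hall's theorem they can be matched
to distinct vertices, which we take as the $v_{j,i'}$.

Set $b_e=1$ exactly on the matched edges. Each chosen $f_v$ below the top is
then swapped exactly once, into the slot matched to it. So $f_{v_{H,1}}$
applies the operators $U_{v_{0,1}},\dots,U_{v_{0,p}}$ in this order. Take
$a_i=v_{0,i}$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every power of two $k\ge2^{17}$ and every $r\ge1$, there is a Boolean
typing with $n,N=\Theta(rk)$ and $\kappa=O(k)$ which has the following
property. If $w\ge4\log_2k+5$, every equivalent circuit makes $\Omega(kN)$
calls, and so has size $\Omega(kNw)$. For $r=1$ this is $\Omega(n^2w)$. The
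bounds also hold for circuits which only have to be correct for unitary
interpretations, with error at most $1/3$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:hard} and Corollary~\ref{cor:FP}, a circuit for $M_k$ makes
more than $p^2=2^{-32}k^2$ calls. Compose $r$ copies of $M_k$ on the same
register, with disjoint operators and input bits. A single wire leads from each
copy to the next. Every strongly connected component therefore lies within one
copy, and $\kappa=O(k)$. Interpreting the operators of all other copies as
identities shows that each copy needs more than $p^2$ calls to its own
operators. The total exceeds $rp^2=\Omega(kN)$.
\end{proof}

For these terms the first bound in~\eqref{eq:main} is $O(kNw)$, and for $r=1$
the second is $O(n^2w)$. Neither can be improved.

\subsection{The Role of the Width}

The assumption on $w$ cannot simply be dropped from Corollary~\ref{cor:FP},
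even for exact circuits.

\begin{proposition}\label{prop:qubit}
Let $U_1,\dots,U_k$ be unknown single-qubit unitaries, and allow arbitrary
fixed gates between calls. There is a circuit with $O(k^{3/2})$ calls which, on
input any permutation $\sigma$, applies $U_{\sigma(k)}\cdots U_{\sigma(1)}$
exactly and with certainty.
\end{proposition}

The proof is in Appendix~\ref{app:qubit}. The proposition counts calls only,
and says nothing about the number of other gates.

\section{Fixed Sets of Operators}\label{sec:fixed}

The terms $M_k$ use more and more opaque operators. When the set of operators
is fixed, Theorem~\ref{thm:untyped} makes only $O(n)$ calls, and its cost lies
in moving data. We show that most of this cost is still necessary.

The reason is that \ql{} can express random access. Fix a type $T_0$ of memory
cells and a type $S$ of processor states, and put $T_{j+1}=T_j\otimes T_j$. Let
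$\mathsf{at}_0(s,t):S\otimes T_0$ be a term which updates a state $s$ and a
cell $t$. Define
\begin{align*}
 \mathsf{copy}(b)&=\ite b{\pv{\mathtt{one}\,*}{\mathtt{one}\,*}}
                        {\pv{\mathtt{zero}\,*}{\mathtt{zero}\,*}},\\
 \mathsf{swap}(b,t)&=\letv{\pv uv}{t}\ite b{\pv vu}{\pv uv},\\
 \mathsf{at}_{j+1}(b,\vec b,s,t)&=
   \letv{\pv{b_1}{b_2}}{\mathsf{copy}(b)}
   \letv{\pv{t_0}{t_1}}{\mathsf{swap}(b_1,t)}\\
  &\qquad\letv{\pv{s'}{t'}}{\mathsf{at}_j(\vec b,s,t_0)}
   \pv{s'}{\mathsf{swap}(b_2,\pv{t'}{t_1})}.
\end{align*}
Then $\mathsf{at}_\ell$ applies $\mathsf{at}_0$ to the cell with a given
$\ell$-bit address, in a memory of $2^\ell$ cells. Its size exceeds that of
$\mathsf{at}_0$ by only $O(\ell)$.

\begin{theorem}\label{thm:fixed}\leavevmode
\begin{enumerate}
\item For any fixed finite set of operators, every Boolean typing has an
equivalent circuit of size $O(n^2w/\log n)+n^{O(1)}$.
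\item With two opaque operators, there are terms of arbitrarily large size $n$
for which every equivalent circuit has size $\Omega(n^2w/\log n)$, provided
$w\ge10\log_2n$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:fixed}. The two bounds match when $w$ is at
least a suitable power of $n$. For smaller $w\ge10\log_2n$, the second is
within a factor $O(\log n)$ of Theorem~\ref{thm:untyped}. Without opaque
operators we only have a reduction.

\begin{proposition}\label{prop:ram}
Suppose that every Boolean typing of \ql{} has an equivalent circuit of size
$O(n^\gamma)$. Consider a random-access machine with $O(1)$ registers and
$O(T)$ memory words, all of $O(\log T)$ bits, whose instructions have Boolean
circuits of size $\log^{O(1)}T$. Then $T$ steps of this machine can be
simulated exactly by a quantum circuit of size $T^\gamma\log^{O(1)}T$.
\end{proposition}
\begin{proof}
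Take $S$ and $T_0$ to be tuples of bits. Conditionals express copying, negation
and conjunction, so a Boolean circuit becomes a term of proportional size. One
step of the machine computes an address and applies $\mathsf{at}_\ell$ with
$\ell=O(\log T)$, so it is a term of size $\log^{O(1)}T$. Building and
discarding the memory takes size $O(T\log T)$. Compile the resulting term of
size $T\log^{O(1)}T$.
\end{proof}

We know of no such simulation with $\gamma<2$. For Boolean circuits, the best
known cost is quadratic, as noted in~\cite{HKO}.

\section{Related Work}

The closest work is~\cite{CDHP}, from which we take the calculus, the problem
and the elimination of first-order conditionals. Our nets record the paths of
their tokens, which in turn build on~\cite{DFVY}. Slices come from the additive
proof nets of linear logic~\cite{Gir}. Unrolling a cyclic network is a familiar
idea in hardware synthesis~\cite{Mal,Edw}. A polynomial bound of unspecified
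degree could also be obtained by running an interpreter inside a circuit. The
point of Sections~\ref{sec:net} and~\ref{sec:untyped} is to reach the optimal
bounds.

Chiribella et al.~\cite{CDPV} showed that the order of two black boxes cannot
be controlled with one call to each. A version of this is proved
in~\cite[Appendix~B]{CDHP}. Colnaghi et al.~\cite{Col} apply $k$ unitaries in
any order with $k^2$ calls. Facchini and Perdrix~\cite{FP} introduced the
connection with supersequences, and proved the lower bound for circuits whose
other gates only permute wires. Their conjecture does not fix the dimension,
and their proof uses gates of large dimension. Corollary~\ref{cor:FP} removes
the restriction on the other gates. Mothe and Bavaresco~\cite{MB} simulate any
classical control of the order of $k$ channels with $k^2$ calls, and
Corollary~\ref{cor:FP} shows that this is optimal up to lower-order terms. A
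related passage from adaptive to static calls appears in~\cite{DFH}. None of
these three works bounds the circuit in terms of the size of a higher-order
program. In particular, realizing all permutations takes $\Theta(k\log k)$
switches~\cite{FP}, whereas $M_k$ has $O(k)$.

Heath, Kolesnikov and Ostrovsky~\cite{HKO} showed that circuits with a
data-dependent order of execution capture random access, and
Proposition~\ref{prop:ram} is in the same spirit. The proof of
Theorem~\ref{thm:fixed}(2) combines the division of a computation into windows,
familiar from time--space tradeoffs~\cite{BC}, with the entropy argument for
quantum random access codes~\cite{Nay}. Proposition~\ref{prop:qubit} uses the
sine-weighted states of optimal unitary estimation and
programming~\cite{CDPS,YRC}.

\section{Conclusion}

Higher-order control flow in the linear quantum $\lambda$-calculus never forces
an exponential blow-up. The overhead is at most quadratic in the typed size,
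and is governed by the feedback number. For opaque operators on registers of
logarithmic width, this overhead is exactly right. Two questions remain open.
The first is the optimal size for Clifford+T alone, which lies between
$\Omega(n)$ and $O(n^2\log n)$. The second is the optimal number of calls for
opaque operators on a constant number of qubits.

\begin{thebibliography}{99}\small
\bibitem{BBBV} C.~Bennett, E.~Bernstein, G.~Brassard, U.~Vazirani. Strengths and weaknesses of quantum computing. \emph{SIAM J. Comput.} 26(5), 1997.
\bibitem{BCCKS} D.~Berry, A.~Childs, R.~Cleve, R.~Kothari, R.~Somma. Exponential improvement in precision for simulating sparse Hamiltonians. \emph{STOC}, 2014.
\bibitem{BC} A.~Borodin, S.~Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.} 11(2), 1982.
\bibitem{CDHP} K.~Chardonnet, U.~Dal Lago, N.~Hoshino, P.~Pistone. Compiling quantum $\lambda$-terms into circuits via the geometry of interaction. arXiv:2602.17482, 2026.
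\bibitem{CDPS} G.~Chiribella, G.~M.~D'Ariano, P.~Perinotti, M.~Sacchi. Efficient use of quantum resources for the transmission of a reference frame. \emph{Phys. Rev. Lett.} 93, 180503, 2004.
\bibitem{CDPV} G.~Chiribella, G.~M.~D'Ariano, P.~Perinotti, B.~Valiron. Quantum computations without definite causal structure. \emph{Phys. Rev. A} 88, 022318, 2013.
\bibitem{Col} T.~Colnaghi, G.~M.~D'Ariano, S.~Facchini, P.~Perinotti. Quantum computation with programmable connections between gates. \emph{Phys. Lett. A} 376, 2012.
\bibitem{DFVY} U.~Dal Lago, C.~Faggian, B.~Valiron, A.~Yoshimizu. The geometry of parallelism: classical, probabilistic, and quantum effects. \emph{POPL}, 2017.
\bibitem{DFH} J.~Don, S.~Fehr, Y.-H.~Huang. Adaptive versus static multi-oracle algorithms, and quantum security of a split-key PRF. arXiv:2206.08132, 2022.
\bibitem{Edw} S.~Edwards. Making cyclic circuits acyclic. \emph{DAC}, 2003.
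\bibitem{FP} S.~Facchini, S.~Perdrix. Quantum circuits for the unitary permutation problem. arXiv:1405.5205, 2014.
\bibitem{FF} M.~Felleisen, D.~Friedman. Control operators, the SECD-machine, and the $\lambda$-calculus. \emph{Formal Description of Programming Concepts III}, 1986.
\bibitem{Gir} J.-Y.~Girard. Linear logic. \emph{Theoret. Comput. Sci.} 50, 1987.
\bibitem{HKO} D.~Heath, V.~Kolesnikov, R.~Ostrovsky. Tri-state circuits: a circuit model that captures RAM. \emph{CRYPTO}, 2023.
\bibitem{KK} D.~Kleitman, D.~Kwiatkowski. A lower bound on the length of a sequence containing all permutations as subsequences. \emph{J. Combin. Theory Ser. A} 21, 1976.
\bibitem{Mal} S.~Malik. Analysis of cyclic combinational circuits. \emph{IEEE Trans. Computer-Aided Design} 13(7), 1994.
\bibitem{MB} R.~Mothe, J.~Bavaresco. Efficient quantum-circuit simulation of classical control of computational order. arXiv:2611.17454, 2026.
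\bibitem{Nay} A.~Nayak. Optimal lower bounds for quantum automata and random access codes. \emph{FOCS}, 1999.
\bibitem{NC} M.~Nielsen, I.~Chuang. \emph{Quantum Computation and Quantum Information}. Cambridge University Press, 2010.
\bibitem{Pin} M.~Pinsker. On the complexity of a concentrator. \emph{7th International Teletraffic Congress}, 1973.
\bibitem{Pip} N.~Pippenger. Superconcentrators. \emph{SIAM J. Comput.} 6(2), 1977.
\bibitem{SV} P.~Selinger, B.~Valiron. A lambda calculus for quantum computation with classical control. \emph{Math. Structures Comput. Sci.} 16(3), 2006.
\bibitem{YRC} Y.~Yang, R.~Renner, G.~Chiribella. Optimal universal programming of unitary gates. \emph{Phys. Rev. Lett.} 125, 210501, 2020.
\bibitem{YSM} S.~Yoshida, A.~Soeda, M.~Murao. Reversing unknown qubit-unitary operation, deterministically and exactly. \emph{Phys. Rev. Lett.} 131, 120602, 2023.
\end{thebibliography}

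\appendix

\section{Proof of Lemma~\ref{lem:slice}}\label{app:slice}

Let $M_g$ be obtained from $M$ by replacing each live conditional with a
one-branch conditional $\mathtt{if}_b\ P\ \mathtt{then}\ Q$. Here $b$ is its
value under $g$ and $Q$ is the selected branch. This term reduces to $Q$ if its
guard is $b$, and aborts otherwise. The net of $M_g$, without switches or
control edges, is $K_g$. Every variable occurs exactly once in $M_g$, so
substitution neither copies nor erases subterms.

\paragraph{Acyclicity}
Evaluate $M_g$ symbolically, representing all data of atomic type by variables.
There are two kinds of steps. The \emph{substitution steps} are
$\beta$-reduction and pair elimination. The \emph{effect steps} are
\[
 *\to u,\qquad c\,V\to V',\qquad\letv*uQ\to Q,\qquad
 \mathtt{if}_b\ x\ \mathtt{then}\ Q\to Q,
\]
where $u$ in the first rule is a fresh variable and $V'$ is a tuple of fresh
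variables. An effect step removes a node of the net, and a substitution step
shortens the term without adding nodes. So evaluation terminates. All free
variables have atomic type, so the usual progress argument shows that it ends
in a value of type $A$. This value is a tuple of variables.

A substitution step leaves the net unchanged. Indeed, by induction on $Q$, the
net of $Q[x\leftarrow V]$ is that of $V$ plugged into the ports of $x$ in the
net of $Q$. In an effect step, each input wire of the node concerned comes
straight from a free variable, along the evaluation context. The step detaches
this node and turns its outputs into free variables. The final net consists
only of wires from variables to outputs. Hence the effect steps list all nodes
of $K_g$ in a topological order, and $K_g$ has no closed loop of wire.

It remains to restore the switches and control edges. Consider a live
conditional with branch $Q$. Until its test is detached, $Q$ changes only by
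substitution. Nodes inside $Q$ thus stay inside $Q$, and a wire which runs
through $Q$ continues to do so. Evaluation contexts do not enter $Q$. Therefore
every source in $Q$ is detached after the test. So is the node which consumes
any wire passing through a switch of this conditional. Insert the switches of
each wire, in their order along the wire, just before the node which consumes
it, or at the very end for an output wire. The result is a topological order of
$G_g$.

\paragraph{Semantics}
Name the conditionals of $M$, and let copies made by substitution inherit these
names. A path of the ordinary evaluation of $M$ \emph{follows} $g$ if every
conditional it resolves takes the branch chosen by $g$. The passage from $M$ to
$M_g$ commutes with substitution, and with the steps that follow $g$. The paths
following $g$ thus correspond, step by step, to the non-aborting paths of
$M_g$. These apply the operators and tests of $K_g$ in the order found above.
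Their total contribution is $\sem{K_g}$.

Finally, every path follows exactly one slice. Suppose that a prefix of the
path follows $g$. A conditional which is then in evaluation position occurs in
the corresponding reduct of $M_g$, where the names already resolved no longer
occur. So no name is resolved twice, and $g$ can be chosen along the path. A
complete path following $g$ resolves exactly the live conditionals, so it
determines the slice. Summing over paths gives $\sem M=\sum_g\sem{K_g}$.\qed

\section{Proof of Proposition~\ref{prop:qubit}}\label{app:qubit}

All calls will be unconditional, so we may ignore global phases and assume that
$U_i\in SU(2)$. Let $\chi_r$ be the character of the $r$-dimensional
irreducible representation. The $\chi_r$ are real and orthonormal in
$L^2(SU(2))$, and $\chi_2\chi_r=\chi_{r-1}+\chi_{r+1}$, with $\chi_0=0$.

Put $R=\lceil4\sqrt k\rceil$, $a_r=\sin\frac{\pi r}{R+1}$ and
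$c=\cos\frac\pi{R+1}$. Let $\varphi$ and $\psi$ be the normalizations of
$\sum a_r\chi_r$ over odd and over even $r\le R$, respectively. The vector
$(a_r)$ is an eigenvector of the path on $R$ vertices, with eigenvalue
$2c\ne0$. Its odd and even parts therefore have equal norms, and
$\int\psi\,\varphi\,\chi_2=2c$. The matrix $\int\psi(h)\varphi(h)\,h\,dh$
commutes with $SU(2)$ and has trace $2c$, so it is $cI$. Writing
$\varphi_U(g)=\varphi(U^{-1}g)$, and likewise for $\psi$, we get
\begin{equation}\label{eq:block}
 \int\psi_U(g)\,g\,\varphi_U(g)\,dg=cU .
\end{equation}

The tensor power $(\mathbb C^2)^{\otimes t}$ contains every irreducible
representation of dimension $r\le t+1$ with $r\equiv t+1\pmod2$. Consider the
sum of the isotypic components of $L^2(SU(2))$ with odd $r\le R$. It embeds
equivariantly in $(\mathbb C^2)^{\otimes t}\otimes\mathbb C^D$ for some
$t\le R$ and some $D$, and so does the sum for even $r\le R$. In these
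encodings, each of $\varphi_U$ and $\psi_U$ is prepared by a unitary circuit
with at most $R$ calls.

Multiplication by $g$ is a unitary on $L^2(SU(2))\otimes\mathbb C^2$. Its
compression from the odd subspace to the even one is a contraction. In our
encodings it is therefore a block of a fixed finite-dimensional unitary $B$,
acting on one ancilla register and the target qubit.

Define a unitary circuit $A$ as follows. Prepare $\varphi_{U_i}$ in ancilla
$i$, for each $i$. Apply $B$ to the target and the ancillas
$\sigma(1),\dots,\sigma(k)$ in turn, which needs no calls. Then apply the
inverse of the preparation of $\psi_{U_i}$ to ancilla $i$, for each $i$. Let
$\Pi$ project all ancillas onto zero, and let
$V=U_{\sigma(k)}\cdots U_{\sigma(1)}$. By~\eqref{eq:block}, the block
$\Pi A\Pi$ is $c^kV$, and
\[
 c^k\ge1-\frac{k\pi^2}{2(R+1)^2}>\frac12 .
\]
By rotating one more ancilla we make this block exactly $V/2$.

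We finish with one round of oblivious amplitude amplification~\cite{BCCKS}.
With $J=2\Pi-I$, expanding the product shows that the block of
$AJA^\dagger JA$ is $4(V/2)(V/2)^\dagger(V/2)-3V/2=-V$. This block is unitary,
so the circuit applies $V$ with certainty. It makes $O(kR)$ calls to the $U_i$
and their inverses. The inverse of an unknown single-qubit unitary can be
implemented exactly and with certainty by four calls~\cite{YSM}. The total is
$O(k^{3/2})$.\qed

\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

\subsection{The Upper Bound}

Modify the machine of Section~\ref{sec:untyped} so that qubits and registers
stay in fixed \emph{locations}, and words contain only their names. There is a
location for each input and output, and there are two for the results of each
application node. The rest of the machine is now classical, and has $n^{O(1)}$
bits. Including the steps that move the result to the output locations, there
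are $O(n)$ steps. Each touches at most four locations and receives at most two
bits from an operator.

Group the steps into phases of $t=\lfloor\frac14\log_2n\rfloor$ steps, for
$n\ge16$. At the start of a phase, a classical circuit of polynomial size tries
all $4^t\le\sqrt n$ sequences of received bits. It thereby finds a set of at
most $q=4t\lceil\sqrt n\rceil$ locations containing all those that the phase
can touch.

For every $m$ there is a \emph{superconcentrator}: an acyclic graph with $m$
inputs, $m$ outputs and $O(m)$ edges, in which any set of inputs is joined to
any equally large set of outputs by vertex-disjoint paths~\cite{Pip}. Take one
with $m=O(n)$, whose inputs include the locations and whose first $q$ outputs
form a buffer. Put a cell on each vertex and a controlled swap on each edge, in
topological order. A classical circuit of polynomial size finds the paths by a
flow computation. The swaps then bring the chosen locations to the buffer, at
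cost $O(nw)$.

Run the $t$ steps on the buffer, and reverse the swaps. Since there are $O(1)$
operators, each step costs $O(qw)$, apart from classical control. A phase thus
costs $O(nw+tqw)+n^{O(1)}=O(nw)+n^{O(1)}$. There are $O(n/\log n)$ phases.\qed

\subsection{The Lower Bound}

\paragraph{The term}
The opaque operators are $\mathtt{pop}:\reg\multimap\reg\otimes\bit$ and
$\mathtt h:\reg\otimes\reg\multimap\reg\otimes\reg$. Let $m=2^\ell$ be large,
and put $p=\lfloor m/\ell\rfloor$. The inputs are a register $s$ and registers
$X_a$ for $a\in\{0,1\}^\ell$. The term arranges the $X_a$ into a memory $t$ and
performs $p$ rounds. A round applies $\mathtt{pop}$ to $s$ a total of $\ell$
times to get an address. It then applies $\mathsf{at}_\ell$, with
$\mathsf{at}_0(s,x)=\mathtt h\pv sx$. Finally the term returns $\pv st$. Its
size $n$ is $\Theta(m)$ and at least $m$, so $w\ge10\ell$.

We interpret both operators as first measuring their inputs in the
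computational basis. The operator $\mathtt{pop}$ returns its string rotated by
one position, together with the first bit. The operator $\mathtt h$ maps the
\emph{query} $(s,x)$ to $(f(s,x),x)$, for a uniformly random function $f$. Let
the input $s$ be $s_0=0$, and let the $X_a$ be independent uniform strings.
Write $a(s)$ for the first $\ell$ bits of $s$, and $\rho$ for rotation by
$\ell$ positions. The term computes
\[
 q_i=(\rho s_i,\,X_{a(s_i)}),\qquad s_{i+1}=f(q_i)\qquad(0\le i<p),
\]
and returns $s_p$. Consider an equivalent circuit of size $L$, and put $d=2^w$.
We may assume $L\le m^2w$, since otherwise we are done. For large $m$ we then
have $L+1\le2^{w/2}$ and $p(L+p)/d=o(1)$.

\paragraph{The circuit follows the chain}
Let $\tau_0$ be the first call asking $q_0$, if there is one. Suppose that
$\tau_{i-1}$ is defined and $i<p$. If $q_i$ was asked at or before
$\tau_{i-1}$, declare a \emph{collision} and stop. Otherwise let $\tau_i$ be
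the first call asking $q_i$, if there is one.

Sample $f$ lazily. The query $q_i$ is new at time $\tau_i$, so $s_{i+1}$ is
uniform and independent of the past. Each stage therefore has a collision with
probability at most $L/d$. Suppose instead that we stop because $q_i$ is never
asked. Continue to sample the chain after the circuit has finished. Each
further query is new, except with probability $(L+p)/d$. If all are new, then
$s_p$ is uniform and independent of the output. But the circuit outputs $s_p$
with certainty. Hence
\begin{equation}\label{eq:chain}
 \Pr[\tau_{p-1}\text{ is defined}]\ge1-\frac{p(L+p)+1}{d}\ge\frac12 .
\end{equation}

\paragraph{Each link is expensive}
Fix $1\le i<p$. We claim that, with probability at most $1/4$, the time
$\tau_i$ is defined and the gates in $(\tau_{i-1},\tau_i]$ have total size at
most $mw/10$.

Run the circuit with a uniformly random function $f'$ up to
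$\tau=\tau_{i-1}$, stopping when the query $q$ has been measured but not
answered. Call the \emph{window} the longest run of subsequent gates of total
size at most $mw/10$. Let $Z$ consist of the existing wires which the window
touches, other than those of the call at $\tau$, padded to a fixed length. Put
$Y=(f',\tau,q,Z)$, with dummy values if $\tau$ is undefined.

Draw an independent uniform string $s$. Let $f$ agree with $f'$, except that
$f(q)=s$. The value $f'(q)$ has not been read, so continuing with $f$ gives a
correctly distributed run, in which $s_i=s$. From $Y$ and $s$ one can simulate
the window and list the second components of its queries. This list has at most
$L$ entries. If the event in the claim occurs, it contains $X_{a(s)}$. Let
$\theta_s$ be the probability that it does, for a fixed $s$.

The family $X=(X_a)_a$ is classical and independent of $f'$. By Holevo's bound,
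its mutual information with $Y$ is at most the logarithm of the dimension of
$(\tau,q,Z)$. The $X_a$ are independent, so the chain rule and strong
subadditivity give
\[
 \sum_aI(X_a:Y)\le I(X:Y)\le\frac{mw}{10}+3w .
\]
Data processing and Fano's inequality for lists give
\[
 \theta_s\,(w-\log_2L)\le I(X_{a(s)}:Y)+1 .
\]
The address $a(s)$ is uniform, and $\log_2L\le w/2$. Averaging over $s$ yields
\[
 \mathbb E_s\,\theta_s\le\frac15+\frac6m+\frac2w\le\frac14
\]
for large $m$. This proves the claim.

By~\eqref{eq:chain} and the claim, each of the $p-1$ disjoint intervals
$(\tau_{i-1},\tau_i]$ is defined and has size greater than $mw/10$ with
probability at least $1/4$. Taking expectations,
\[
 L\ge\frac{(p-1)\,mw}{40}=\Omega\Bigl(\frac{n^2w}{\log n}\Bigr).\tag*{\qedsymbol}
\]

\end{document}
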